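\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Multipoles, Runge's pole shifting and an explicit\\
reconstruction of an obstacle from the far field operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a sound-hard obstacle $D\subset\R^d$, $d\ge2$, from the far field pattern at one wave number. In two dimensions Ikehata gave explicit densities with which the far field operator detects whether a sector meets $D$, and so found the visible part of the exterior. We replace the sector by an arbitrary closed set $K$ without bounded components, and show that no other closed set can be tested by the quadratic form of the far field operator on a fixed sequence of densities. Our indicator tends to zero if $K$ misses $\overline D$ and to infinity in every other case, and its rate of decay gives the distance from $K$ to $D$. Hence the whole obstacle is recovered. The result holds for Lipschitz boundaries, all wave numbers, and arbitrarily small incident and observation apertures. For Ikehata's own densities we remove the eigenvalue assumption, find the sharp range of the parameter, and treat the critical case that he left open.

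\noindent AMS: 35R30
\end{abstract}

\section{Introduction}

The subject of this paper is the recovery of an obstacle from its far field pattern by means of \emph{explicit} test functions. By this we mean functions given by a finite formula which involves neither the obstacle nor the data.

Fix $d\ge2$ and $k>0$. An \emph{obstacle} is a nonempty bounded open set $D\subset\R^d$ with Lipschitz boundary such that $\R^d\setminus\overline D$ is connected. For $\vartheta\in S^{d-1}$ let $w$ be the radiating solution of
\[
\Delta w+k^2w=0\ \text{ in }\R^d\setminus\overline D,\qquad
\partial_\nu w=-\partial_\nu e^{ikx\cdot\vartheta}\ \text{ on }\partial D,
\]
where $\nu$ points out of $D$. The far field pattern is defined by
\[
w(r\varphi)=r^{-(d-1)/2}e^{ikr}\{F_D(\varphi;\vartheta)+O(1/r)\},\qquad r\to\infty .
\]
For $g\in L^2(S^{d-1})$ the far field operator and the Herglotz wave function are
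\[
F_Dg(\varphi)=\int_{S^{d-1}}F_D(\varphi;\vartheta)g(\vartheta)\,d\sigma(\vartheta),\qquad
Hg(x)=\int_{S^{d-1}}e^{ikx\cdot\varphi}g(\varphi)\,d\sigma(\varphi).
\]
We write $(\cdot,\cdot)$ for the inner product of $L^2(S^{d-1})$.

Several methods recover the whole of $D$ from $F_D$. The factorization method \cite{KG} and the monotonicity method \cite{AG} use spectral information about the data, or a minimization that depends on the data. The probe method \cite{Ik1,Ik2} and the singular sources method \cite{P} use solutions which approximate a point source away from a curve, called a needle, and obtain them from a density theorem. Ikehata \cite{Ik7} recently proved, for all $k$ and $C^{1,1}$ obstacles, that the indicator of the probe method blows up if the needle enters $D$ or has its tip in $\overline D$. A needle which only grazes $D$ is not covered; see also \cite{Ik6}.

Explicit test functions have given less. The densities of \cite{Ik3,INS} give information on the convex hull, in \cite{INS} from a limited aperture. The needle sequences of \cite{Ik4} are for straight needles. In \cite{Ik5} Ikehata used Mittag-Leffler's function and the Vekua transform to write down densities $g$ for which $(F_Dg,g)$ shows whether a sector meets $D$. He assumed that $d=2$, that $\partial D$ is $C^2$, that $D$ lies in a known disc, that $k^2$ is not a Neumann eigenvalue of $D$, and that the aperture is full. The test finds the points from which a half-line escapes to infinity. It says nothing when the sector merely touches $D$ \cite[Remark 4.2]{Ik5}.

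Our aim is to remove all these restrictions, and to determine exactly which sets can take the place of the sector.

\subsection{Statement of the main result and a corollary}

\begin{definition}
A \emph{probe} is a nonempty closed set $K\subset\R^d$ none of whose connected components is bounded. A \emph{needle} with tip $y$ is a curve which starts at $y$ and consists of finitely many segments followed by a half-line.
\end{definition}

Needles, closed cones and closed half-spaces are probes. Fix two nonempty open sets $\Theta,\Theta'\subset S^{d-1}$ of incident and observation directions. Put $T_M(t)=\sum_{j=0}^Mt^j/j!$.

\begin{definition}\label{def}
Let $K$ be a probe and $N\ge16d$ an integer. Put $n=N^4$ and $\rho=N^{-1/2}$.

(a) Let $\mu=n-(d-2)/2$. Let $Z$ be the Gegenbauer polynomial of degree $n-d+2$ and index $(d-2)/2$ with $Z(1)=1$; for $d=2$ it is the Chebyshev polynomial. Set
\[
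U_N(x)=\frac{\hat H_\mu(k|x|)}{(N|x|)^{n}}\,Z\Big(\frac{x_1}{|x|}\Big),\qquad
\hat H_\mu(t)=\frac{\pi i}{\Gamma(\mu)}\Big(\frac t2\Big)^\mu H^{(1)}_\mu(t).
\]

(b) Let $Y_N$ be the set of points $y$ of the lattice $(4/N)\mathbb Z^d$ with $|y|<N$ and $\dist(y,K)\le\rho$. For each $y\in Y_N$ take a shortest path along lattice edges which joins $y$ to $\{|z|\ge N\}$ and has all its vertices within $2\rho$ of $K$. Such a path exists by Lemma \ref{paths}. Divide each edge into $N$ equal parts, and call the resulting points $y=z_0,z_1,\dots,z_l$; they depend on $y$, and so does $l$. Set
\begin{equation}\label{VN}
V_N(x)=\sum_{y\in Y_N}\Big(\prod_{j=1}^{l}T_{N^{j+4}}\big((z_j-z_{j-1})\cdot\nabla\big)\,U_N\Big)(x-z_l).
\end{equation}
Let $L$ be the largest $l$ that occurs ($L=0$ if $Y_N=\emptyset$), and put $M=N^{L+5}$.

(c) For this step only, rotate the coordinates $\varphi=(\varphi',\varphi_d)$ so that $(1,0,\dots,0)\in\Theta$. Fix, independently of $N$, a closed cube $Q$ in the open unit ball of $\R^{d-1}$ such that both points $(t,\pm\sqrt{1-|t|^2})$ lie in $\Theta$ for all $t\in Q$. Let $P_\beta$ be the products of Legendre polynomials, orthonormal in $L^2(Q)$. Set
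\begin{equation}\label{gN}
g_N(\varphi)=\frac{\chi_Q(\varphi')}{2}\sum_{|\beta|\le M}P_\beta(\varphi')
\Big\{P_\beta\Big(\frac{\nabla'}{ik}\Big)\Big(|\varphi_d|+\frac{\operatorname{sgn}\varphi_d}{ik}\,\partial_d\Big)V_N\Big\}(0).
\end{equation}
Define $g_N'$ in the same way from $\Theta'$. The \emph{indicator} of $K$ is
\[
I_N^K=(F_Dg_N,g_N').
\]
\end{definition}

The densities depend only on $K$, $k$, $N$ and the apertures, and no equation has to be solved to find them. Since they vanish outside $\Theta$ and $\Theta'$, the indicator uses $F_D(\varphi;\vartheta)$ only for $(\varphi,\vartheta)\in\Theta'\times\Theta$. Our main result is as follows.

\begin{theorem}\label{main}
For every $k>0$, every obstacle $D$ and every probe $K$:

if $K\cap\overline D=\emptyset$, then $\lim_{N\to\infty}I_N^K=0$;

if $K\cap\overline D\ne\emptyset$, then $\lim_{N\to\infty}|I_N^K|=\infty$.

\noindent In both cases
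\begin{equation}\label{distance}
\dist(K,\overline D)=\lim_{N\to\infty}\frac1N\,|I_N^K|^{-1/(2N^4)} .
\end{equation}
\end{theorem}

The proof rests on two lemmas. We write $\|\cdot\|_D$ for the norm of $H^1(D)$.

\begin{lemma}\label{form}
Let $D$ be an obstacle.

{\rm(a)} $|(F_Df,f')|\le C\|Hf\|_D\|Hf'\|_D$ for all $f,f'\in L^2(S^{d-1})$.

{\rm(b)} Let $f_N,f_N'$ be densities with $\|Hf_N\|_D>0$ for large $N$ and
\begin{equation}\label{hyp}
\frac{Hf_N(x)}{\|Hf_N\|_D}\to0\ \text{ for each }x\in D,\qquad
\frac{\|Hf_N-Hf_N'\|_D}{\|Hf_N\|_D}\to0 .
\end{equation}
Then $|(F_Df_N,f_N')|\ge C^{-1}\|Hf_N\|_D^2$ for large $N$.

{\rm(c)} If $k^2$ is not a Neumann eigenvalue of $-\Delta$ in $D$, then $|(F_Df,f)|\ge C^{-1}\|Hf\|_D^2$ for all $f$.
\end{lemma}

\begin{lemma}\label{growth}
Put $\delta=\dist(K,\overline D)$. If $\delta>0$, then $N\|Hg_N\|_D^{1/n}\to1/\delta$. If $\delta=0$, then $\|Hg_N\|_D\to\infty$. In both cases $g_N,g_N'$ satisfy \eqref{hyp}.
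\end{lemma}

By these lemmas $|I_N^K|/\|Hg_N\|_D^2$ lies between two positive constants for large $N$. Theorem \ref{main} follows at once.

Lemma \ref{growth} is proved in Section 3 and Lemma \ref{form} in the Appendix. Part (c) of Lemma \ref{form} is known from the factorization method; see \cite{KG} and \cite[Lemma 1.1]{Ik5}. Part (b) replaces it at eigenvalues. It uses the same principle as \cite{Ik7}: the $L^2$ norm of the test function is negligible compared with its energy.

\begin{corollary}\label{whole}
A point $y$ lies outside $\overline D$ if and only if $I_N^\sigma\to0$ for some needle $\sigma$ with tip $y$. If the difference of the indicators of two obstacles is bounded in $N$ for each needle, then the obstacles coincide.
\end{corollary}

Indeed, $\R^d\setminus\overline D$ is open and connected, so each of its points is the tip of a needle that misses $\overline D$. Every needle with tip in $\overline D$ meets $\overline D$. This gives the first statement. If $y\in\overline{D_2}\setminus\overline{D_1}$, take a needle with tip $y$ that misses $\overline{D_1}$. Then one indicator tends to $0$ and the other to $\infty$. So the hypothesis of the second statement forces $\overline{D_1}=\overline{D_2}$, and a Lipschitz open set is the interior of its closure.

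One would like to dispense with needles and take for $K$ a single point. This is impossible, and the class of probes cannot be enlarged at all.

\begin{theorem}\label{converse}
For a nonempty closed set $K\subset\R^d$ the following are equivalent.

{\rm(i)} $K$ is a probe.

{\rm(ii)} There is a sequence $f_N\in L^2(S^{d-1})$ such that, for every obstacle $D$, $(F_Df_N,f_N)\to0$ holds if and only if $K\cap\overline D=\emptyset$.
\end{theorem}

We also sharpen the theorem of \cite{Ik5} with its densities left unchanged. Let $d=2$ and identify $\R^2$ with $\mathbb C$. Let $B_R$ be the open disc of radius $R$ about $0$, let $(y,\omega)\in B_R\times S^1$, and let $p\ge1$ be an integer. Let $\cC$ be the open sector $|\arg(\overline\omega(x-y))|<\pi/(2p)$. Ikehata's density and indicator are
\[
\tilde g_N(\varphi)=\frac{e^{-iky\cdot\varphi}}{2\pi}\sum_{m=0}^{pN}\frac{m!}{\Gamma(m/p+1)}
\Big(\frac{s(N)\overline\omega\varphi}{ik}\Big)^m,\qquad
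\tilde I_N=(F_D\tilde g_N,\tilde g_N).
\]
Besides the assumptions listed above, he requires $(Rs(N))^p=\gamma N/e+O(1)$ with $0<\gamma<\gamma_0=0.75\ldots$, and he proves (i) and (ii) below.

\begin{theorem}\label{ML}
Let $k>0$ and let $D$ be any obstacle with $\overline D\subset B_R$. Suppose that $s(N)\to\infty$ and $\limsup e(Rs(N))^p/N\le1$.

{\rm(i)} If $\overline\cC\cap\overline D=\emptyset$, then $\tilde I_N\to0$.

{\rm(ii)} If $\cC\cap D\ne\emptyset$, then $|\tilde I_N|\to\infty$.

{\rm(iii)} In the remaining case $\liminf|\tilde I_N|>0$. Moreover $|\tilde I_N|\to\infty$ if $\partial D$ is $C^1$ near a point of $\overline\cC\cap\overline D$ other than $y$.

\noindent For $p\ge2$ there are discs in case {\rm(iii)} for which $\tilde I_N$ is bounded. If instead $e(Rs(N))^p/N\to\gamma>1$, then {\rm(i)} fails for some $D$, $y$ and $\omega$.
\end{theorem}

\subsection{A brief explanation of the idea}

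The modulus of $U_N(x)$ is roughly $(N|x|)^{-n}$. We put a copy of $U_N$ at every lattice point near $K$. Away from $K$ the nearest pole dominates the sum, and this is the source of \eqref{distance}.

The poles fill a neighbourhood of $K$ which is much wider than the mesh. So if $K$ touches $\overline D$, even at one point, then some pole lies inside $D$. The sum is large near that pole and small at the centres of the lattice cubes. This oscillation prevents the normalized wave from approaching a Neumann eigenfunction.

To turn the sum into a Herglotz wave function we carry each pole far away along $K$, replacing each small translation $e^{a\cdot\nabla}$ by a Taylor polynomial. This is Runge's pole shifting \cite{R}. For the Helmholtz equation in the plane, Chen, Cheng and Li \cite{CCL} have recently given a constructive Runge approximation by re-expanding cylindrical harmonics along a chain of centres. The form \eqref{VN} works in every dimension. Finally, \eqref{gN} matches the Taylor coefficients of $V_N$ at the origin. A moment problem is also the starting point in \cite{Ik3,Ik5}.

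\section{The multipole and the shift of its pole}

From now on a \emph{solution} is a solution of $\Delta u+k^2u=0$. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and
\[
[u](x)=|u(x)|+|\nabla u(x)|.
\]
The letters $C,c$ denote positive constants independent of $N$.

\begin{lemma}
Let $u$ be a bounded solution in $B(x,r)$, and put $c_0=e(d+1)$. For $b_1,\dots,b_s\in\R^d$,
\begin{equation}\label{cauchy}
|(b_1\cdot\nabla)\cdots(b_s\cdot\nabla)u(x)|\le s!\,(c_0/r)^s|b_1|\cdots|b_s|\,e^{kr}\sup_{B(x,r)}|u| .
\end{equation}
If $r\le1$, then also
\begin{equation}\label{mean}
[u](x)\le Cr^{-1-d/2}\|u\|_{L^2(B(x,r))}.
\end{equation}
\end{lemma}

\begin{proof}
The function $u(x)e^{kt}$ is harmonic in $d+1$ variables. At the centre of a ball of radius $r'$, a unit directional derivative of a harmonic function is at most $(d+1)/r'$ times its supremum on the ball \cite[Section 2.7]{GT}. Apply this $s$ times with $r'=r/s$, and use $s^s\le e^ss!$, to get \eqref{cauchy}. The same estimate and the mean value property give \eqref{mean}.
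\end{proof}

\begin{proposition}
$U_N$ is a solution in $\R^d\setminus\{0\}$, and
\begin{equation}\label{upper}
[U_N](x)\le e^{CN}(N|x|)^{-n}\qquad\text{for }\ \frac1{16N}\le|x|\le3N .
\end{equation}
For each fixed $R$ and all large $N$,
\begin{equation}\label{lower}
[U_N](x)\ge N^{-4d}(N|x|)^{-n}\qquad\text{for }\ 0<|x|\le R .
\end{equation}
\end{proposition}

\begin{proof}
Put $m=n-d+2$, so that $\mu=m+(d-2)/2$. Then $U_N$ is the product of $|x|^{-(d-2)/2}H_\mu^{(1)}(k|x|)$ and a spherical harmonic of degree $m$. Hence it is a solution.

Consider first the radial factor. Hankel's integral \cite[Section 6.12]{W} and the duplication formula give
\[
\hat H_\mu(t)=\frac{e^{it}}{\Gamma(2\mu)}\int_0^\infty e^{-s}s^{\mu-1/2}(s-2it)^{\mu-1/2}\,ds .
\]
For $t\ge0$ we have $s|s-2it|\le(s+t)^2$. So $\hat H_\mu(0)=1$ and $|\hat H_\mu(t)|\le e^t$ whenever $\mu\ge1/2$. The relation $(t^\mu H^{(1)}_\mu)'=t^\mu H^{(1)}_{\mu-1}$ reads $\hat H_\mu'=t\hat H_{\mu-1}/(2\mu-2)$. Therefore
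\begin{equation}\label{Hone}
|\hat H_\mu(t)-1|\le\frac{t^2e^t}{4(\mu-1)} .
\end{equation}

The angular factor $f(\theta)=Z(\cos\theta)$ satisfies
\[
f''+(d-2)\cot\theta\,f'+mnf=0,\qquad f(0)=1,\quad f'(0)=0 .
\]
We use Sonin's function $S=f^2+f'^2/(mn)$, which is symmetric about $\pi/2$. On $(0,\pi/2]$ we have $S'=-2(d-2)\cot\theta\,f'^2/(mn)$. Hence $S$ is nonincreasing and $S\sin^{2(d-2)}\theta$ is nondecreasing there. The first fact gives $|f|\le1$ and $|f'|\le n$, so $f\ge1/2$ on $[0,1/(2n)]$. The second then gives, for all $\theta$,
\begin{equation}\label{sonin}
|f|+|f'|\ge\sqrt S\ge\tfrac12(4n)^{-(d-2)} .
\end{equation}

Thus $|U_N(x)|\le e^{k|x|}(N|x|)^{-n}$ for $x\ne0$. This and \eqref{cauchy} with $r=|x|/n$ give \eqref{upper}. For $|x|\le R$ and large $N$, \eqref{Hone} shows that $|\hat H_\mu(k|x|)|\ge1/2$. Keeping only the angular part of the gradient, we get
\[
[U_N](x)\ge\tfrac12(N|x|)^{-n}\big(|f|+|f'|/|x|\big),
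\]
and \eqref{lower} follows from \eqref{sonin}.
\end{proof}

The next proposition moves the pole. By \eqref{upper} it applies to $W=U_N$.

\begin{proposition}\label{shift}
Let $W$ be a solution in $\R^d\setminus\{0\}$ with $|W(x)|\le e^{C_0N^4}$ for $1/(16N)\le|x|\le3N$. Let $z_0,\dots,z_l\in\overline{B_{N+1}}$, where $l\le N^{2d+1}$ and the steps $a_j=z_j-z_{j-1}$ satisfy $|a_j|\le4N^{-2}$. Put
\[
M_j=N^{j+4},\qquad W_0=W,\qquad W_j=T_{M_j}(a_j\cdot\nabla)W_{j-1}.
\]
There are $C$ and $N_0$, depending only on $d$, $k$ and $C_0$, such that for $N\ge N_0$
\begin{equation}\label{size}
|W_j(x)|\le\exp(CM_j\log N)\qquad\text{for }\ \frac1{8N}\le|x|\le3N-1,\quad0\le j\le l,
\end{equation}
and
\begin{equation}\label{moved}
|W(x-z_0)-W_l(x-z_l)|\le2e^{-N^5}
\end{equation}
whenever $|x|\le N/2$ and $|x-z_j|\ge1/(4N)$ for all $j$.
\end{proposition}

\begin{proof}
For $j=0$, \eqref{size} is the hypothesis. For $j\ge1$, $W_j$ is the sum of the terms $\prod_{i\le j}\frac{(a_i\cdot\nabla)^{s_i}}{s_i!}W$ with $0\le s_i\le M_i$. Their total order $s=\sum s_i$ is at most $2M_j$. By \eqref{cauchy} with $r=1/(16N)$ and the multinomial theorem,
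\[
|W_j(x)|\le e^{k+C_0N^4}\sum_{s=0}^{2M_j}(64c_0j/N)^s .
\]
Since $j\le N^{2d+1}$, this proves \eqref{size}.

Let $1/(4N)\le|\xi|\le2N$ and $N\ge64$. Balls of radius $1/(16N)$ centred on the segment $[\xi,\xi+a_j]$ lie in the region where \eqref{size} holds. Taylor's formula and \eqref{cauchy} give
\[
|W_{j-1}(\xi+a_j)-W_j(\xi)|\le(64c_0/N)^{M_j+1}e^k\exp(CM_{j-1}\log N).
\]
As $M_{j-1}=M_j/N$, the right side is at most $e^{-M_j}$ for large $N$, uniformly in $j$. Take $\xi=x-z_j$, so that $\xi+a_j=x-z_{j-1}$, and sum over $j$. This proves \eqref{moved}.
\end{proof}

\section{Construction of the density}

We first justify step (b) of Definition \ref{def}.

\begin{lemma}\label{paths}
The paths in Definition \ref{def} exist and stay within $3\rho$ of $K$. They lie in $\overline{B_{N+1}}$ and satisfy $l\le N^{2d+1}$. Also $\#Y_N\le N^{2d}$.
\end{lemma}

\begin{proof}
Let $y\in Y_N$, let $x$ be a nearest point of $K$, and let $X$ be the union of the segment $[y,x]$ and the component of $K$ containing $x$. Then $X$ is connected and unbounded. The closed lattice cubes that meet $X$ form a locally finite cover of $X$, so any two are joined by a finite chain of such cubes in which consecutive ones intersect. Intersecting cubes share a vertex. Hence the edges of these cubes form a connected unbounded graph containing $y$. Its vertices are within $\rho+4\sqrt d/N\le2\rho$ of $K$, so an admissible path exists.

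A shortest admissible path repeats no vertex, and only its last vertex is outside $B_N$. The ball $B_N$ contains at most $N^{2d}$ lattice points, and an edge has length $4/N\le\rho\le1$. The remaining assertions follow.
\end{proof}

The next proposition explains formula \eqref{gN}.

\begin{proposition}\label{moments}
Let $V$ be a bounded solution in $B_r$, let $M\ge0$, and let $g$ be given by \eqref{gN} with $V$ in place of $V_N$. If $1\le R\le r/2$, then
\[
\sup_{B_R}|Hg-V|\le(CR/r)^{M+1}e^{(k+1)r}\sup_{B_r}|V| ,
\]
where $C$ depends only on $d$, $k$ and $Q$.
\end{proposition}

\begin{proof}
For a polynomial $q(\xi)$ put $\ell(q)=(q(\nabla/ik)V)(0)$. We claim that
\begin{equation}\label{match}
\int_{S^{d-1}}qg\,d\sigma=\ell(q)\qquad\text{if }\deg q\le M .
\end{equation}
Both sides vanish on multiples of $|\xi|^2-1$. So we may assume that $q=q_0(\xi')+\xi_dq_1(\xi')$ with $\deg q_0,\deg q_1\le M$. On each of the two sheets over $Q$ we have $d\sigma=dt/|\varphi_d|$. When the two sheets are added, the terms odd in $\varphi_d$ cancel, and the left side becomes
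\[
\sum_{|\beta|\le M}\Big\{\ell(P_\beta)\int_QP_\beta q_0\,dt+\ell(\xi_dP_\beta)\int_QP_\beta q_1\,dt\Big\}
=\ell(q_0)+\ell(\xi_dq_1).
\]
This proves \eqref{match}. It says that $Hg$ and $V$ have the same Taylor polynomial $\Pi$ of degree $M$ at $0$.

Normalize $\sup_{B_r}|V|=1$. For $s\le M+1$ we have $s!\,(M+1-s)!\le(M+1)!$, and hence $s!\,r^{-s}\le(M+1)!\,r^{-M-1}e^r$. By \eqref{cauchy}, every partial derivative of $V$ at $0$ of order at most $M+1$ is bounded by $(M+1)!\,(c_0/r)^{M+1}e^{(k+1)r}$. By the three-term recurrence, the moduli of the coefficients of $P_\beta$ have sum at most $C^{|\beta|+1}$. Therefore
\begin{equation}\label{gnorm}
\sup|g|\le(M+1)!\,(C/r)^{M+1}e^{(k+1)r}.
\end{equation}
On $B_R$ we have $|Hg-\Pi|\le\|g\|_{L^1}(kR)^{M+1}/(M+1)!$. Also $|V-\Pi|\le(2c_0R/r)^{M+1}e^{kr}$ there, by Taylor's formula and \eqref{cauchy} on balls of radius $r/2$. Adding these bounds completes the proof.
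\end{proof}

Let $\Lambda_N$ be the union of the paths, and put
\[
u_N=\sum_{y\in Y_N}U_N(\cdot-y),\qquad\varepsilon_N=e^{-N^5/2}.
\]

\begin{corollary}\label{approx}
For each fixed $R\ge1$ and all large $N$ we have $[Hg_N-Hg_N']\le\varepsilon_N$ on $B_R$, and
\begin{equation}\label{close}
[Hg_N-u_N](x)\le\varepsilon_N\qquad\text{if }x\in B_R\text{ and }\dist(x,\Lambda_N)\ge\frac1{3N}.
\end{equation}
\end{corollary}

\begin{proof}
Since $N\le|z_l|\le N+1$, the function $V_N$ is a solution in $B_{N/2}$. By \eqref{size} it is bounded there by $N^{2d}\exp(CN^{-1}M\log N)$. Proposition \ref{moments} with $r=N/2$ shows that $|Hg_N-V_N|$ and $|Hg_N'-V_N|$ are at most $e^{-M}\le e^{-N^5}$ on $B_{R+1}$ for large $N$. By \eqref{moved}, $|V_N-u_N|\le2N^{2d}e^{-N^5}$ at the points of $B_{R+1}$ whose distance from $\Lambda_N$ is at least $1/(4N)$. The gradients are estimated by \eqref{cauchy} with $r=1/(12N)$.
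\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Fix $R\ge1$ with $\overline D\subset B_R$, and write $v_N=Hg_N$. Note that $\varepsilon_N=o((AN)^{-n})$ for every fixed $A>0$. So the second condition in \eqref{hyp} will follow from Corollary \ref{approx} once the assertions about $\|v_N\|_D$ are proved.

\emph{The case $\delta>0$.} Put $\delta(x)=\dist(x,K)$. By Lemma \ref{paths}, \eqref{close} holds throughout $D$ for large $N$. For $x\in D$ and $y\in Y_N$ we have $\delta(x)-\rho\le|x-y|\le3N$. So \eqref{upper} gives
\[
[v_N](x)\le e^{CN}\{N(\delta(x)-\rho)\}^{-n}+\varepsilon_N\qquad(x\in D).
\]
Hence
\begin{equation}\label{limsup}
\limsup N|v_N(x)|^{1/n}\le1/\delta(x),\qquad\limsup N\|v_N\|_D^{1/n}\le1/\delta .
\end{equation}

For the lower bound, fix $x_0\in D$ and $0<r<1$ with $B(x_0,2r)\subset D$. Let $y_N$ be a point of $Y_N$ nearest to $x_0$. Then $|x_0-y_N|\to\delta(x_0)$. We move slightly towards $y_N$, so that it becomes the only nearest pole. Put
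\[
t=\frac r{2\delta(x_0)}\le\frac14,\qquad x_N=(1-t)x_0+ty_N .
\]
For large $N$ we have $B(x_N,r)\subset D$. For every other $y\in Y_N$,
\[
|x_N-y|^2-|x_N-y_N|^2=(1-t)\big(|x_0-y|^2-|x_0-y_N|^2\big)+t|y-y_N|^2\ge\frac{16t}{N^2}.
\]
Since $|x_N-y_N|$ is bounded and $n=N^4$, it follows that $|x_N-y|^{-n}\le e^{-cN^2}|x_N-y_N|^{-n}$. By \eqref{upper}, \eqref{lower} and \eqref{close},
\[
[v_N](x_N)\ge\big(N^{-4d}-e^{CN-cN^2}\big)(N|x_N-y_N|)^{-n}-\varepsilon_N .
\]
Now \eqref{mean} gives $\liminf N\|v_N\|_D^{1/n}\ge1/\delta(x_0)$. As $x_0\in D$ is arbitrary, $N\|v_N\|_D^{1/n}\to1/\delta$.

Finally, $\delta(x)>\delta$ for each $x\in D$, because $x$ can be moved towards a nearest point of $K$ without leaving $D$. So \eqref{limsup} gives $v_N(x)/\|v_N\|_D\to0$.

\emph{The case $\delta=0$.} Take $x_*\in K\cap\overline D$. Since $\partial D$ is Lipschitz, $D\cap B(x_*,\rho)$ contains a ball of radius $c\rho$ for large $N$. As $N\rho\to\infty$, there is $y_N\in Y_N$ with $B(y_N,2/N)\subset D$. Put
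\[
x_N=y_N+\frac1{2N\sqrt d}(1,\dots,1).
\]
The distance from $x_N$ to any lattice edge is at least $\frac1{2N}\sqrt{1-1/d}>\frac1{3N}$, so \eqref{close} holds at $x_N$. We have $|x_N-y_N|=1/(2N)$, while all other lattice points are farther than $2/N$ from $x_N$. Hence
\[
[v_N](x_N)\ge N^{-4d}2^n-e^{CN}2^{-n}-\varepsilon_N .
\]
By \eqref{mean} with $r=1/N$ we get $\|v_N\|_D\to\infty$.

The centre of a lattice cube is at distance at least $2/N$ from all lattice edges. So at each such centre in $D$ we have $|v_N|\le e^{CN}2^{-n}+\varepsilon_N\le1$ for large $N$. Every point is within $2\sqrt d/N$ of a centre. By \eqref{mean}, the gradients of $v_N/\|v_N\|_D$ are uniformly bounded on compact subsets of $D$. Therefore $v_N(x)/\|v_N\|_D\to0$ for each $x\in D$.
\end{proof}

\section{Sets with a bounded component}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} with $\Theta'=\Theta$ and $g_N'=g_N$ shows that (i) implies (ii).

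Suppose that (ii) holds and that $K$ has a bounded component $K_0$. Choose an open ball $B\supset K_0$. Then $K_0$ is a component of the compact set $K\cap\overline B$. In a compact metric space a component is the intersection of the open and closed sets containing it. So there is a relatively open and closed subset $K_1$ of $K\cap\overline B$ which contains $K_0$ and misses $\partial B$. The set $K_1$ is compact and $K\setminus K_1$ is closed. Hence there is $\chi\in C_0^\infty(\R^d)$ which equals $1$ near $K_1$ and $0$ near $K\setminus K_1$. In particular the support of $\nabla\chi$ misses $K$.

Put $v_N=Hf_N$. Each point outside $K$ is the centre of a ball whose closure misses $K$ and whose first positive Neumann eigenvalue exceeds $k^2$. Apply (ii) and Lemma \ref{form}(c) to these balls. With \eqref{mean} we find that $[v_N]\to0$ uniformly on the support of $\nabla\chi$. Let $\Phi$ be the outgoing fundamental solution. Then
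\[
\chi v_N=-\Phi*(2\nabla\chi\cdot\nabla v_N+v_N\Delta\chi).
\]
So $\|v_N\|_D\to0$ for a small ball $D$ centred at a point of $K_0$. By Lemma \ref{form}(a), $(F_Df_N,f_N)\to0$ for this $D$, which contradicts (ii).
\end{proof}

\section{The Mittag-Leffler density}

In this section we prove Theorem \ref{ML}. We use $z=\overline\omega(x-y)$ as coordinate, so that $\cC=\{|\arg z|<\pi/(2p)\}$, and we put $\tau=s(N)/2$. Let $E(\zeta)=\sum_{m\ge0}\zeta^m/\Gamma(m/p+1)$. As $|\zeta|\to\infty$ we have, uniformly \cite[Theorems 1.3 and 1.4]{Po},
\begin{equation}\label{Easy}
E(\zeta)=\begin{cases}pe^{\zeta^p}+O(1/|\zeta|),&|\arg\zeta|\le3\pi/(4p),\\
O(1/|\zeta|),&3\pi/(4p)\le|\arg\zeta|\le\pi .\end{cases}
\end{equation}
Put $\phi(z)=\re z^p$ in $\cC$ and $\phi=0$ elsewhere. Then $|E|\le Ce^{\phi}$, and $E(\tau z)\to0$ locally uniformly outside $\overline\cC$.

Let $\hat J_m(t)=m!(2/t)^mJ_m(t)$, so that $|\hat J_m|\le1$ on $\R$. We take two identities from \cite[(2.15) and (3.7)]{Ik5}. First, the solution
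\begin{equation}\label{series}
u_\tau(z)=\sum_{m=0}^\infty\frac{(\tau z)^m}{\Gamma(m/p+1)}\hat J_m(k|z|)
\end{equation}
equals $E(\tau z)+r_\tau(z)$, where
\[
r_\tau(z)=-\frac{k^2|z|^2}4\int_0^1E(\tau tz)\hat J_1\big(k|z|\sqrt{1-t}\big)\,dt .
\]
Second, $H\tilde g_N$ is the sum of the terms of \eqref{series} with $m\le pN$.

There is $\theta<1$ such that $|z|\le2\theta R$ near $\overline D$. Since $\Gamma(a+1)\ge(a/e)^a$, a term with $m>pN$ is bounded there by $\{\theta^pe(Rs(N))^p/N\}^{m/p}$. By the assumption on $s(N)$ and \eqref{cauchy},
\begin{equation}\label{trunc}
[H\tilde g_N-u_\tau]\to0\quad\text{uniformly on }\overline D .
\end{equation}

\emph{Proof of {\rm(ii)}.} We have $|u_\tau|\le Ce^{\tau^p\phi}$ on $D$. For $z\in\cC$, dominated convergence gives $r_\tau(z)=o(e^{\tau^p\phi(z)})$, and hence $|u_\tau(z)|=(p+o(1))e^{\tau^p\phi(z)}$. By \eqref{mean}, for each $z_1\in D\cap\cC$ we have $\|u_\tau\|_D\ge c(z_1)e^{\tau^p\phi(z_1)}$ for large $\tau$. In particular $\|u_\tau\|_D\to\infty$. The function $\phi$ is positive and increases along rays in $\cC$. So for each $z\in D$ there is $z_1\in D\cap\cC$ with $\phi(z_1)>\phi(z)$, and $u_\tau(z)/\|u_\tau\|_D\to0$. Now use \eqref{trunc} and Lemma \ref{form}(b).

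\emph{Proof of {\rm(i)} and {\rm(iii)}.} In both cases $D\cap\overline\cC=\emptyset$. The factor $\hat J_1(k|z|\sqrt{1-t})$ is an entire function of $|z|^2(1-t)$, and $\partial_zE(\tau tz)=(t/z)\,\partial_tE(\tau tz)$. Differentiating $r_\tau$ and integrating by parts in $t$, we obtain
\[
[r_\tau](z)\le C\Big(|E(\tau z)|+\int_0^1|E(\tau tz)|\,dt\Big)\qquad(0<|z|\le2R).
\]
On $D$ the right side is bounded and tends to $0$ pointwise. Hence $H\tilde g_N\to0$ pointwise in $D$, and by dominated convergence
\begin{equation}\label{energy}
\|H\tilde g_N\|_D=\sqrt{e_\tau}+o(1),\qquad e_\tau=2\int_D|\partial_zE(\tau z)|^2\,dx .
\end{equation}
In case (i) we have $e_\tau\to0$, and Lemma \ref{form}(a) applies.

In case (iii) take $z_0\in\overline\cC\cap\overline D=\partial\cC\cap\partial D$. Put $\epsilon=\tau^{-1}$ if $z_0=0$, and $\epsilon=\tau^{-p}$ otherwise. The functions
\[
h_\tau(\zeta)=e^{-\tau^pz_0^p}E(\tau(z_0+\epsilon\zeta))
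\]
converge locally uniformly to a nonconstant entire function $h$. Indeed $h=E$ if $z_0=0$. Otherwise $z_0^p$ is purely imaginary, and \eqref{Easy} gives $h(\zeta)=p\exp(pz_0^{p-1}\zeta)$. Since $\partial D$ is Lipschitz, there is an open sector $S$ each of whose points lies in $(D-z_0)/\epsilon$ for small $\epsilon$. By Fatou's lemma,
\[
\liminf e_\tau=\liminf2\int_{(D-z_0)/\epsilon}|h_\tau'|^2\ge2\int_S|h'|^2>0 .
\]
If $z_0\ne0$ and $\partial D$ is $C^1$ near $z_0$, we can take for $S$ a half-plane. The last integral is then infinite, since $S$ contains a half-strip on which $|h'|$ is bounded below. Now (iii) follows from \eqref{energy} and Lemma \ref{form}(b).

\emph{A bounded indicator.} Let $p\ge2$, and let $D$ be a small disc in $\{\re z<0\}$ with $0\in\partial D$. By \eqref{Easy} and Cauchy's estimate, $E'(\zeta)=O(|\zeta|^{-2})$ for $\re\zeta\le0$. So $e_\tau\le2\int_{\re\zeta<0}|E'|^2<\infty$, and $\tilde I_N$ is bounded.

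\emph{Failure for $\gamma>1$.} Choose $0<\theta<1$ with $1<\gamma\theta^p<e$. Take $y=\theta R\omega$ and $x=-y$, so that $z=-2\theta R\notin\overline\cC$. Then $u_\tau(z)\to0$, and
\[
u_\tau(z)-H\tilde g_N(x)=\sum_{m>pN}(-1)^mb_m\hat J_m(2k\theta R),\qquad
b_m=\frac{(\theta Rs(N))^m}{\Gamma(m/p+1)} .
\]
The ratio $b_{m+1}/b_m$ decreases in $m$, because $\Gamma$ is logarithmically convex. For $m=pN+j$ with $j$ fixed it tends to $q=(\gamma\theta^p/e)^{1/p}<1$. Also $\hat J_m(2k\theta R)\to1$ as $m\to\infty$. By dominated convergence the sum has modulus $b_{pN+1}\{(1+q)^{-1}+o(1)\}$. Stirling's formula gives $b_{pN+1}^{1/N}\to\gamma\theta^p>1$. Hence $|H\tilde g_N(x)|\to\infty$. For a small disc $D$ centred at $x$ we have $\overline\cC\cap\overline D=\emptyset$, and yet $|\tilde I_N|\to\infty$ by \eqref{mean} and Lemma \ref{form}(c). This completes the proof of Theorem \ref{ML}.

\section{Remarks}

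\begin{remark}
The construction also gives an explicit needle sequence for every needle $\sigma$, straight or not. Let $y$ be the tip. Follow $\sigma$ from $y$ to its first point on $\partial B_N$, in $O(N^3)$ steps of length at most $4N^{-2}$. Apply Proposition \ref{shift} to $W=\Phi$, and then Proposition \ref{moments} to $W_l(\cdot-z_l)$ with $r=N/2$ and $M=N^{l+5}$. The resulting densities vanish outside $\Theta$. Their Herglotz wave functions converge to $\Phi(\cdot-y)$ locally uniformly in $\R^d\setminus\sigma$.
\end{remark}

\begin{remark}
Theorem \ref{main} holds, with the same densities, for a sound-soft obstacle. It also holds for the condition $\partial_\nu u+\lambda u=0$ on the total field $u$, where $\lambda\in L^\infty(\partial D)$ and $\im\lambda\ge0$. Only parts (a) and (b) of Lemma \ref{form} have to be checked.

In the sound-soft case the right side of \eqref{green} below is replaced by minus its complex conjugate. In the impedance case it gains the term $\int_{\partial D}(\lambda u\overline v-\overline\lambda\,\overline uw)$, with $u=v+w$. This term tends to $0$ along weakly null sequences, by compactness of the trace map into $L^2(\partial D)$. The rest of the proof is unchanged. The argument does not cover obstacles with both soft and hard parts, whose contributions have opposite signs.
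\end{remark}

\begin{remark}
Theorem \ref{main} concerns exact data. Our bound for $g_N$, which comes from \eqref{size} and \eqref{gnorm}, is doubly exponential in a power of $N$. We have not optimized the parameters and make no claim of numerical efficiency. Note also that grazing needles are covered because of our choice of test functions. We assert nothing about the grazing case for an arbitrary needle sequence.
\end{remark}

\section{Appendix. Proof of Lemma \ref{form}}

Let $v\in H^1(D)$ be a solution, and let $w$ be the radiating solution in $\R^d\setminus\overline D$ with $\partial_\nu w=-\partial_\nu v$. It exists and is unique, and $v\mapsto w$ is bounded into $H^1(B\setminus\overline D)$ for every ball $B\supset\overline D$; see \cite[Chapter 9]{Mc} and \cite{KG}. For two solutions $v,v'\in H^1(D)$ put
\[
\mathcal Q(v,v')=\int_{\partial D}\big(w\,\partial_\nu\overline{v'}-\overline{v'}\,\partial_\nu w\big),
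\]
where the integrals are dual pairings. This form is bounded. By Green's representation formula, the far field pattern of $w$ is
\[
\kappa\int_{\partial D}\big(w\,\partial_\nu e^{-ikx\cdot\varphi}-e^{-ikx\cdot\varphi}\partial_\nu w\big),
\]
where $\kappa\ne0$ depends only on $d$ and $k$. Hence $(F_Df,f')=\kappa\mathcal Q(Hf,Hf')$, and (a) follows.

Fix a ball $B\supset\overline D$. The boundary condition gives $\mathcal Q(v,v)=\int_{\partial D}(\overline v\,\partial_\nu v-w\,\partial_\nu\overline w)$. So by Green's formula
\begin{equation}\label{green}
\mathcal Q(v,v)=\int_D(|\nabla v|^2-k^2|v|^2)+\int_{B\setminus\overline D}(|\nabla w|^2-k^2|w|^2)-\int_{\partial B}w\,\partial_r\overline w .
\end{equation}
Suppose that $\|v_N\|_D=1$ and $v_N\to0$ weakly in $H^1(D)$. By the compactness of $H^1\subset L^2$ and interior regularity, $v_N\to0$ in $L^2(D)$, $w_N\to0$ in $L^2(B\setminus\overline D)$, and $[w_N]\to0$ uniformly on $\partial B$. So \eqref{green} gives
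\begin{equation}\label{garding}
\liminf\re\mathcal Q(v_N,v_N)\ge1 .
\end{equation}

For (b), put $v_N=Hf_N/\|Hf_N\|_D$ and $v_N'=Hf_N'/\|Hf_N\|_D$. The sequence $v_N$ is bounded in $H^1(D)$ and tends to $0$ pointwise, hence weakly. Also $\mathcal Q(v_N,v_N')-\mathcal Q(v_N,v_N)\to0$. So (b) follows from \eqref{garding}.

If (c) fails, there are solutions $v_N$ with $\|v_N\|_D=1$, $\mathcal Q(v_N,v_N)\to0$ and $v_N\to v$ weakly. Let $w$ correspond to $v$. Taking imaginary parts in \eqref{green} and passing to the limit, we get $\im\int_{\partial B}w\,\partial_r\overline w=0$. By Rellich's lemma and unique continuation, $w=0$. Thus $\partial_\nu v=0$, and $v=0$ since $k^2$ is not an eigenvalue. This contradicts \eqref{garding}. \qed

\end{document}
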